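\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Landau-Siegel Zeros of Triple Products]{A Short Proof of Zhao's Theorems on
Landau-Siegel Zeros of Triple Product $L$-functions}
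\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a number field $F$. Zhao proved that triple product $L$-functions on
$\GL(2)\times\GL(2)\times\GL(2)$ and $\GL(2)\times\GL(2)\times\GL(3)$ over $F$ have no
Landau-Siegel zero outside a few explicit families. We give a short proof in which
positivity is used once, in a lemma of Landau-Page type, and no earlier theorem on
Landau-Siegel zeros is assumed. The proof also shortens the list of exceptions and shows
that there is never more than one such zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a number field $F$, and write $\cA_0(n)$ for the set of unitary cuspidal automorphic
representations of $\GL_n(\bA_F)$. The analytic conductor $C(\pi)$ of $\pi\in\cA_0(n)$ is
taken to include the factor $D_F^n$, and a factor $(|\mu|+3)^{[F_v:\bR]}$ for each
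Langlands parameter $\mu$ at each archimedean place $v$. For $\pi_1,\pi_2\in\cA_0(2)$ and
$\pi_3\in\cA_0(2)\cup\cA_0(3)$, consider
\[
L(s,\pi_1\times\pi_2\times\pi_3)=L(s,(\pi_1\boxtimes\pi_2)\times\pi_3).
\]
A real zero $\beta$ of this function is a \textit{Landau-Siegel zero} relative to $c>0$ if
\[
1-\frac{c}{\log(C(\pi_1)C(\pi_2)C(\pi_3))}<\beta<1.
\]

The method for excluding such zeros originates with Goldfeld, Hoffstein and Lieman
\cite[Appendix]{HL94}. It was applied to $\GL(2)$ and $\GL(3)$ by Hoffstein and
Ramakrishnan \cite{HR95} and Banks \cite{Ban97}, to $\GL(2)\times\GL(2)$ by Ramakrishnan
and Wang \cite{RW03}, to $\GL(2)\times\GL(3)$ by Luo \cite{Luo23}, and to products of two
symmetric squares by Thorner \cite{Tho25}. Building on all of these, Zhao \cite{Zha25}
treated triple products. Thorner and Zhao \cite{TZ26} later treated them together with
several further families. Both of the last two papers proceed by cases, using the explicit
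decompositions of symmetric power lifts of solvable polyhedral type.

\subsection{Main Results}
We give a simpler proof of the following three theorems of \cite{Zha25}. In each of them
$\pi_1,\pi_2\in\cA_0(2)$. Throughout, Landau-Siegel zeros are taken relative to a
sufficiently small $c>0$, which is absolute and effective.

\begin{thmx}\label{A}
Let $\pi_3\in\cA_0(2)$. If $L(s,\pi_1\times\pi_2\times\pi_3)$ has a Landau-Siegel zero,
then one of the $\pi_i$ is dihedral, or all three are twist-equivalent.
\end{thmx}

\begin{thmx}\label{B}
Let $\pi_3\in\cA_0(3)$. If $L(s,\pi_1\times\pi_2\times\pi_3)$ has a Landau-Siegel zero,
then $\pi_3$ is twist-equivalent to $\Ad(\pi_1)$ or to $\Ad(\pi_2)$.
\end{thmx}

\begin{remark}
We prove the sharper Theorems \ref{A refined} and \ref{B refined}, which contain the
refined statements \cite[Theorems 3.1 and 4.1]{Zha25}. Case (2) of each of those statements
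can be dropped from the list of exceptions, and the bound of two zeros in
\cite[Theorem 3.1(1)]{Zha25} becomes one.
\end{remark}

\begin{remark}
Suppose $\pi_1$ is non-dihedral and $\pi_2$ is not a twist of it. For
$\pi_3=\Sym^2(\pi_1)$ the triple product equals
$L(s,\Sym^3(\pi_1)\times\pi_2)L(s,\pi_1\times\pi_2\otimes\omega_{\pi_1})$. So Theorem
\ref{B refined} shows that $L(s,\Sym^3(\pi_1)\times\pi_2)$ has no Landau-Siegel zero. This
is \cite[Theorem 1.3(2)]{TZ26} without its hypothesis on symmetric cubes.
\end{remark}

The exceptional families are stable under twisting $\pi_3$. Apply the two theorems to
$\pi_3\otimes|\cdot|^{it}$, whose conductor is at most $C(\pi_3)(|t|+3)^{3[F:\bQ]}$.
Together with non-vanishing on $\re s\ge1$, this gives the third result.

\begin{thmx}\label{C}
If $(\pi_1,\pi_2,\pi_3)$ lies outside the exceptional families of Theorem \ref{A} or
Theorem \ref{B}, then $L(s,\pi_1\times\pi_2\times\pi_3)$ does not vanish at $s=x+it$ when
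\[
x>1-\frac{c}{3\log\big(C(\pi_1)C(\pi_2)C(\pi_3)(|t|+3)^{[F:\bQ]}\big)}.
\]
\end{thmx}

\subsection{Proof Strategy}
The usual method builds, for each configuration, an auxiliary Dirichlet series with
non-negative coefficients, factors it completely, and counts its poles. Sections 3 and 4 of
\cite{Zha25} use five isobaric sums for this purpose, as well as a product of degree $324$
from \cite{Tho25}.

We use positivity only to prove that a cuspidal $\sigma$ has at most one cuspidal
\textit{partner} $\sigma^*$, of comparable conductor, with
$L(\beta,\sigma\times\sigma^*)=0$. A zero of the triple product places $\pi_3^*$ inside
$\pi_1\boxtimes\pi_2$, and it remains to ask whether its degree is $1$, $2$, $3$ or $4$.
No further auxiliary series is needed. We never pass to $L$-functions over an extension of
$F$, and tetrahedral and octahedral representations need no separate treatment. Every
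functoriality result that we quote is also used in \cite{Zha25}.

The uniqueness of the partner is a Rankin-Selberg form of the theorem of Landau and Page,
proved by the method of \cite{HL94,HR95}. For twists of $L(s,\pi\times\ov\pi)$, a statement
of this kind is in Harcos and Thorner \cite[Theorem 1.6]{HT25}. The Clebsch-Gordan
identities to which we apply it are familiar from the papers above, and we point to their
sources as they occur.

Section \ref{S2} collects the quoted results and introduces partners. Theorems \ref{A} and
\ref{B} are proved in Sections \ref{S3} and \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Rankin-Selberg $L$-functions}
All cuspidal representations, including characters, are unitary. An isobaric representation
$\Pi$ is an isobaric sum of these, and $\sigma\subset\Pi$ means that $\sigma$ is one of its
cuspidal constituents. We write $\ov\sigma$ for the dual, $\omega_\sigma$ for the central
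character, and $\one$ for the trivial character. A \textit{self-twist} of $\sigma$ is a
character $\eta\ne\one$ with $\sigma\otimes\eta\cong\sigma$. Comparing central characters
gives $\eta^{\deg\sigma}=\one$. Our $L$-functions omit the archimedean factors.

\begin{lemma}\label{RS}
Let $\sigma,\tau$ be cuspidal of degree at most $6$.
\begin{enumerate}
\item $L(s,\ov\sigma\times\tau)$ is holomorphic in $\re s>0$, except for a simple pole at
$1+it$ when $\tau\cong\sigma\otimes|\cdot|^{-it}$. It has no zero in $\re s\ge1$, and its
complex conjugate is $L(\ov s,\sigma\times\ov\tau)$ \cite{JPSS83,JS81,MW89,Sha81}.
\item Its local factors have no zeros or poles in $\re s>35/37$ \cite{LRS99,MS04}.
\item $\log C(\sigma\times\tau)\ll\log(C(\sigma)C(\tau))$
\cite{BH97}, \cite[Appendix]{Hum19}.
\item There is an absolute effective $A\ge1$ such that, if $C(\sigma),C(\tau)\le Q$ and
$1<x<2$, then
\[
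-\re\frac{L'}{L}(x,\sigma\times\tau)\le
\sum_p\re\frac1{x-p}-\sum_z\re\frac1{x-z}+A\log Q.
\]
Here $p$ is the pole on $\re s=1$, if any, and $z$ runs over the non-trivial zeros with
multiplicity. This is the Hadamard factorization \cite[Theorem 5.6]{IK04} combined with
(2), (3) and Stirling's formula; see also \cite[Lemma 3.1]{Wat25}.
\item For isobaric $\Pi$ and $x>1$, we have $-\frac{L'}{L}(x,\ov\Pi\times\Pi)\ge0$
\cite[Lemma a]{HR95}.
\item If $\deg\sigma\in\{3,4\}$, $\chi$ is a character and $S$ is a large enough finite set
of places, then $L^S(s,\sigma;\Sym^2\otimes\chi)$ has no pole in $(7/8,1)$
\cite[Corollary 5.8]{Tak14}.
\end{enumerate}
\end{lemma}

Put $\langle\Pi,\Pi'\rangle=-\ord_{s=1}L(s,\Pi\times\ov{\Pi'})$. By (1), this is the
bilinear pairing for which the cuspidal representations are orthonormal. By (2), it can be
computed from partial $L$-functions. Hence a tensor factor may be moved from one side of the
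pairing to the other, provided it is replaced by its dual.

\subsection{Langlands Functoriality}
For $\rho\in\cA_0(2)$ with central character $\omega$, set
$\Ad(\rho)=\Sym^2(\rho)\otimes\omega^{-1}$, $A^3(\rho)=\Sym^3(\rho)\otimes\omega^{-1}$ and
$A^4(\rho)=\Sym^4(\rho)\otimes\omega^{-2}$. We call $\rho$ \textit{dihedral} if it has a
self-twist. It is of \textit{solvable polyhedral type} if one of $\rho$, $\Ad(\rho)$,
$A^3(\rho)$ is cuspidal and has a self-twist.

\begin{lemma}\label{lifts}
Let $\rho\in\cA_0(2)$ and $\sigma\in\cA_0(n)$, where $n=2$ or $3$.
\begin{enumerate}
\item The isobaric product $\rho\boxtimes\sigma$ exists, and
$C(\rho\boxtimes\sigma)=C(\rho\times\sigma)$
\cite[Theorem M]{Ram00}, \cite[Theorem A]{KS02}.
\item $\Ad(\rho)$, $A^3(\rho)$ and $A^4(\rho)$ are isobaric automorphic representations.
The first is cuspidal exactly when $\rho$ is non-dihedral \cite{GJ78,KS02,Kim03}.
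\item Suppose $\rho$ is non-dihedral and $\rho\boxtimes\sigma$ is not cuspidal. If $n=2$
and $\sigma$ is non-dihedral, then $\sigma$ is a twist of $\rho$ \cite[Theorem M]{Ram00}.
If $n=3$, then $\sigma$ is a twist of $\Ad(\rho)$ \cite[Theorem 3.1]{RW04}.
\item The character of a quadratic extension $K/F$ is a self-twist of $\rho$ exactly when
$\rho=I_K^F(\chi)$ is induced from a character $\chi$ of $K$ \cite{LL79}. In that case
$\chi\ne\chi^\theta$, where $\theta$ generates $\mathrm{Gal}(K/F)$, and $\rho$ determines
the pair $\{\chi,\chi^\theta\}$.
\end{enumerate}
\end{lemma}

We extend $\boxtimes$ bilinearly. The lift $\Ad(\rho)=\Ad(\ov\rho)$ is self-dual with
trivial central character, and Satake parameters give
\begin{gather}
\rho\boxtimes\ov\rho=\one\boxplus\Ad(\rho),\qquad
\rho\boxtimes\Ad(\rho)=\rho\boxplus A^3(\rho),\label{CG}\\
I_K^F(\chi)\boxtimes I_K^F(\psi)=I_K^F(\chi\psi)\boxplus I_K^F(\chi\psi^\theta).\label{Ind}
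\end{gather}
Since $\langle\rho,\rho\rangle=1$, we have $\one\not\subset\Ad(\rho)$. For
$\rho'\in\cA_0(2)$ and a character $\mu$, moving factors across the pairing gives
\begin{gather}
\mu\subset\rho\boxtimes\rho'\quad\Longrightarrow\quad
\rho'\cong\ov\rho\otimes\mu\ \text{ and }\
\rho\boxtimes\rho'=\mu\boxplus(\Ad(\rho)\otimes\mu),\label{char}\\
\langle\rho\boxtimes\rho',\rho\boxtimes\rho'\rangle
=1+\langle\rho'\boxtimes\Ad(\rho),\rho'\rangle
=1+\langle\Ad(\rho),\Ad(\rho')\rangle.\label{norm}
\end{gather}
If $\rho$ is non-dihedral, then likewise $\langle\rho\boxtimes\Ad(\rho),\rho\rangle=1$ and
$\langle\rho\boxtimes\Ad(\rho),\mu\rangle=0$. In that case, therefore,
\begin{equation}\label{A3}
\rho\not\subset A^3(\rho),\quad\text{and each constituent of $A^3(\rho)$ has degree $2$ or $4$.}
\end{equation}

\begin{lemma}\label{dihedral}
Let $\rho,\rho',\tau\in\cA_0(2)$ with $\tau\subset\rho\boxtimes\rho'$. Then
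$\rho,\rho',\tau$ are induced from a common quadratic extension, and $\tau$ occurs only
once in $\rho\boxtimes\rho'$.
\end{lemma}

\begin{proof}
If neither $\rho$ nor $\rho'$ were dihedral, their product would be cuspidal or of type
$(1,3)$, by Lemma \ref{lifts}(3). So one of $\Ad(\rho),\Ad(\rho')$ is not cuspidal. By
\eqref{norm} they share a constituent, which must have degree at most $2$. Both have
trivial central character, so they share a character. By \eqref{char}, it is a self-twist
of $\rho$ and of $\rho'$. Thus $\tau$ is one of the two summands in \eqref{Ind}. These are
distinct, because $\chi\ne\chi^\theta$ and $\psi\ne\psi^\theta$.
\end{proof}

\subsection{A Landau-Page Lemma}
For $Q\ge3$, let $\cF$ be the set of cuspidal representations of degree at most $6$ and
conductor at most $Q$. Let $J$ be the interval $(1-1/(360A\log Q),\,1)$. It lies in
$(35/37,1)$.

\begin{lemma}\label{Page}
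Fix $\sigma\in\cF$. As $\tau$ ranges over $\cF$, the functions $L(s,\sigma\times\tau)$ have
in total at most one zero in $J$, counted with multiplicity.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(\tau_1,\beta_1)$, $(\tau_2,\beta_2)$ in $\cF\times J$ with
$L(\beta_k,\sigma\times\tau_k)=0$, the zero being multiple if the pairs coincide. Put
$\tau_0=\ov\sigma$ and $L_{jk}(s)=L(s,\ov{\tau_j}\times\tau_k)$ for $0\le j,k\le2$. These
nine functions have three evident poles and four evident zeros. We check that any further
pole is offset by a further zero.

Let $\delta=1/(18A\log Q)$, and give a point $z$ the weight
$h(z)=\re\frac{\delta}{1+\delta-z}$. Since $0<1-\beta_k<\delta/20$, we have for real $t$
\[
h(\beta_k-it)\ge\kappa\,h(1+it),\qquad\text{where }\kappa=\frac{20}{21},\quad
h(1+it)=\frac{\delta^2}{\delta^2+t^2}.
\]
Let $Z_{jk}$ be the total weight of the non-trivial zeros of $L_{jk}$, each of which has
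positive weight. Let $P_{jk}$ be the weight of its pole on $\re s=1$, or $0$ if there is
none. Both arrays are symmetric, and $P_{jj}=1$. Put $W=P_{01}+P_{02}+P_{12}\le3$. Lemma
\ref{RS}(4),(5), with $\Pi=\tau_0\boxplus\tau_1\boxplus\tau_2$ and $x=1+\delta$, gives
\begin{equation}\label{upper}
\sum_{j,k}Z_{jk}\le3+2W+\tfrac12.
\end{equation}

Let $j,k\in\{1,2\}$. If $L_{0j}$ has a pole at $1+it$, then $L_{jk}(s)=L_{0k}(s+it)$
vanishes at $\beta_k-it$. If $L_{12}$ has a pole at $1+it$, then $L_{01}(s)=L_{02}(s+it)$
has the two zeros $\beta_1$ and $\beta_2-it$; should they coincide, the zero is multiple by
assumption. So in all cases
\[
Z_{jk}\ge\kappa P_{0j},\qquad Z_{01}=Z_{10}\ge\kappa(1+P_{12}),\qquad
Z_{02}=Z_{20}\ge\kappa.
\]
These eight bounds add up to $\kappa(4+2W)\ge4+2W-\frac{10}{21}$, contradicting
\eqref{upper}.
\end{proof}

\subsection{Partners}
From now on $Q=(C(\pi_1)C(\pi_2)C(\pi_3))^B$, with $B$ chosen as follows. Apart from the
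lift $A^4$, to which Lemma \ref{Page} is never applied, each representation below arises
from $\pi_1,\pi_2,\pi_3$ in a bounded number of steps. A step forms a dual, a central
character, a twist, a product $\boxtimes$, a constituent, or a character $\eta$ with
$\sigma\otimes\eta\cong\sigma'$ for $\sigma,\sigma'$ already formed. Such an $\eta$ is at
every place a summand of the parameter of $\ov\sigma\times\sigma'$, so
$C(\eta)\le C(\ov\sigma\times\sigma')$. By Lemmas \ref{RS}(3) and \ref{lifts}(1) and the
standard bound $\log C(\omega_\sigma)\ll\log C(\sigma)$, each step multiplies the largest
logarithmic conductor by at most an absolute constant. We fix an absolute $B$ such that all
the cuspidal representations so obtained lie in $\cF$. The statements below refer to these
representations only.

Take $c=1/(360AB)$, and \textit{assume for the rest of the paper that
$L(s,\pi_1\times\pi_2\times\pi_3)$ has a zero $\beta\in J$}. For isobaric $\Pi,\Pi'$ of
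degree at most $6$, put
\[
m(\Pi\times\Pi')=\ord_{s=\beta}L(s,\Pi\times\Pi')\ge0,\qquad m(\Pi)=m(\Pi\times\one).
\]
By Lemma \ref{RS}(2), removing finitely many Euler factors does not change $m$. So every
identity between Satake parameters gives an identity for $m$. In particular,
$m(\pi_1\times\pi_2\times\pi_3)$ does not depend on how the factors are grouped.

If $\sigma,\tau\in\cF$ and $m(\sigma\times\tau)>0$, we call $\tau$ the \textit{partner} of
$\sigma$ and write $\tau=\sigma^*$. The relation is symmetric. By Lemma \ref{Page} a
partner is unique, and if it exists then
\begin{equation}\label{partner}
m(\sigma\times\Pi)=\langle\Pi,\sigma^*\rangle
\end{equation}
for all $\Pi$ with constituents in $\cF$. Our assumption says that each $\pi_i$ has a
partner, which is a constituent of the product of the other two.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item Partners have the same self-twists. If $\one^*$ exists, it is self-dual.
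\item If $\sigma$ is cuspidal of degree $2$ or $3$, then $m(\sigma)=0$. Applied to twists,
this shows that no $\pi_i^*$ is a character.
\item The zero $\beta$ of $L(s,\pi_1\times\pi_2\times\pi_3)$ is simple, and it is the only
one in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta$ is a self-twist of $\sigma$, then $\sigma^*\otimes\eta$ is also a partner of
$\sigma$. Since $\beta$ is real, the dual of $\one^*$ is also a partner of $\one$. Both
claims follow from uniqueness.

(2) Otherwise $\sigma^*=\one$. In degree $2$ and degree $3$ respectively, we then have
\begin{align*}
m(\sigma\times\Ad(\sigma))&=m(\sigma)+m(A^3(\sigma))>0,\\
m(\sigma\times(\sigma\otimes\omega_\sigma^{-1}))
&=m(\ov\sigma)+\ord_{s=\beta}L^S(s,\sigma;\Sym^2\otimes\omega_\sigma^{-1})>0.
\end{align*}
The second line uses $\wedge^2\sigma=\ov\sigma\otimes\omega_\sigma$ and Lemma \ref{RS}(6).
Neither $\Ad(\sigma)$ nor $\sigma\otimes\omega_\sigma^{-1}$ contains $\one$, so this
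contradicts \eqref{partner}.

(3) Lemma \ref{Page} with $\sigma=\pi_3$ shows that there is no other zero. By
\eqref{partner}, the order of $\beta$ is the multiplicity of $\pi_3^*$ in
$\pi_1\boxtimes\pi_2$. This is $1$ by (2) and Lemma \ref{dihedral}.
\end{proof}

Part (1) is the observation behind \cite[Theorem 3]{Luo23} and
\cite[Lemma 2.8(2)]{Zha25}. Part (2) reproves the results of \cite{HR95,Ban97} from the
identities used there.

\section{Proof of Theorem A}\label{S3}

In this section $\pi_3\in\cA_0(2)$. Theorem \ref{A} is contained in the following statement.

\begin{theorem}\label{A refined}
Counted with multiplicity, $L(s,\pi_1\times\pi_2\times\pi_3)$ has at most one
Landau-Siegel zero $\beta$. If $\beta$ exists, then one of the following holds.
\begin{enumerate}
\item We have $\pi_2\cong\pi_1\otimes\eta$ and $\pi_3\cong\pi_1\otimes\eta'$ for some
characters $\eta,\eta'$, the representation $\pi_1$ is not of solvable polyhedral type, and
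$L(s,\pi_1;\Sym^5\otimes\omega_{\pi_1}^{-1}\eta\eta')$ has a pole at $\beta$.
\item All three $\pi_i$ are induced from one quadratic extension of $F$, and $\beta$ is a
zero of a factor $L(s,\mu)$, where $\mu$ is a character on $F$ with $\mu^2=\one$.
\end{enumerate}
\end{theorem}

The first assertion is Lemma \ref{basic}(3).

\subsection{General Type}
The next lemma serves for both theorems. The identity in its proof is the one used in
\cite[Sections 3.1 and 4.1]{Zha25} for triples of general type. With partners, it needs no
hypothesis on the type of the triple.

\begin{lemma}\label{key}
Let $\rho,\rho'\in\cA_0(2)$ and $\sigma\in\cA_0(2)\cup\cA_0(3)$ satisfy
$m(\rho\times\rho'\times\sigma)>0$. Then $\rho\boxtimes\sigma$ and $\rho\boxtimes\rho'$
are not both cuspidal.
\end{lemma}

\begin{proof}
If $\rho\boxtimes\sigma$ is cuspidal, its partner is $\rho'$. By \eqref{CG},
\[
m\big((\rho\boxtimes\sigma)\times(\rho'\boxtimes\Ad(\rho))\big)
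=m(\rho\times\rho'\times\sigma)+m\big(A^3(\rho)\times(\rho'\boxtimes\sigma)\big)>0.
\]
So $\rho'\subset\rho'\boxtimes\Ad(\rho)$ by \eqref{partner}, and $\rho\boxtimes\rho'$ is
not cuspidal by \eqref{norm}.
\end{proof}

Hence at most one of the three products $\pi_i\boxtimes\pi_j$ with $i<j$ is cuspidal.
Renumber so that $\pi_1\boxtimes\pi_2$ and $\pi_1\boxtimes\pi_3$ are not. \textit{Theorem
\ref{A} now follows from Lemma \ref{lifts}(3).}

For the refinement, note that $\pi_3^*\subset\pi_1\boxtimes\pi_2$ and
$\pi_2^*\subset\pi_1\boxtimes\pi_3$ have degree $2$ or $3$, by Lemma \ref{basic}(2).

\subsection{Twist-equivalent Type}
Suppose both have degree $3$. Then both products contain a character. By \eqref{char}, the
$\pi_i$ are twist-equivalent and non-dihedral. Return to the original numbering, and write
$\pi_2\cong\pi_1\otimes\eta$, $\pi_3\cong\pi_1\otimes\eta'$ and
\[
\Sigma=\Sym^3(\pi_1)\otimes\eta\eta',\qquad \rho=\pi_1\otimes\omega_{\pi_1}\eta\eta'.
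\]
Then $1=m(\pi_1\times\pi_2\times\pi_3)=m(\Sigma)+2m(\rho)$. By Lemma \ref{basic}(2) and
\eqref{A3}, $\Sigma$ is cuspidal and $\Sigma^*=\one$. So $A^3(\pi_1)$ has no self-twist, by
Lemma \ref{basic}(1). Neither has $\Ad(\pi_1)$, since by \eqref{CG} a self-twist of
$\Ad(\pi_1)$ would preserve the cuspidal summand $A^3(\pi_1)$. Thus $\pi_1$ is not of
solvable polyhedral type. Finally, \eqref{partner} and the Clebsch-Gordan formula give
\[
0=m(\Sigma\times\Ad(\pi_1))=m(\rho)+m(\Sigma)
+\ord_{s=\beta}L^S(s,\pi_1;\Sym^5\otimes\omega_{\pi_1}^{-1}\eta\eta').
\]
The last term is therefore $-1$. Local factors never vanish, so the full $L$-function also
has a pole at $\beta$. This is case (1).

\subsection{Dihedral Type}
Suppose instead that one of the two partners, say $\pi_3^*$, has degree $2$. By Lemma
\ref{dihedral}, $\pi_1,\pi_2,\pi_3^*$ are induced from one quadratic extension. By Lemma
\ref{basic}(1), so is $\pi_3$. Since $m(\pi_3\boxtimes\pi_3^*)=1$, some constituent $\mu$
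of $\pi_3\boxtimes\pi_3^*$ is the partner of $\one$. It has degree at most $2$ by
\eqref{Ind}, so it is a self-dual character by Lemma \ref{basic}(1),(2). This is case (2),
and Theorem \ref{A refined} is proved. \qed

\section{Proof of Theorem B}\label{S4}

In this section $\pi_3\in\cA_0(3)$. Theorem \ref{B} is contained in the following statement.

\begin{theorem}\label{B refined}
Counted with multiplicity, $L(s,\pi_1\times\pi_2\times\pi_3)$ has at most one
Landau-Siegel zero $\beta$. If $\beta$ exists, then $\pi_1$ is non-dihedral, and there are
characters $\eta,\mu$ such that
\[
\pi_2\cong\pi_1\otimes\eta,\qquad
\pi_3\otimes\omega_{\pi_1}\eta\cong\Ad(\pi_1)\otimes\mu,\qquad
\mu^2=\one,\qquad L(\beta,\mu)=0.
\]
\end{theorem}

Again the first assertion is Lemma \ref{basic}(3).

\subsection{Reduction to Twist-equivalent Type}
We show that $\pi_3^*\subset\pi_1\boxtimes\pi_2$ has degree $3$. Degree $1$ is excluded by
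Lemma \ref{basic}(2). Since $\pi_3$ has odd degree, it has no quadratic self-twist, and so
neither has $\pi_3^*$. By Lemma \ref{dihedral}, this excludes degree $2$.

Suppose the degree is $4$, so that $\pi_3^*=\pi_1\boxtimes\pi_2$. Then $\pi_1$ and $\pi_2$
are non-dihedral, as a self-twist of either would be a quadratic self-twist of $\pi_3^*$.
By Lemma \ref{key}, neither $\pi_1\boxtimes\pi_3$ nor $\pi_2\boxtimes\pi_3$ is cuspidal. By
Lemma \ref{lifts}(3), both adjoint lifts are twists of $\pi_3$, so
$\Ad(\pi_1)\cong\Ad(\pi_2)\otimes\nu$ for some character $\nu$. Central characters give
$\nu^3=\one$. Self-duality shows that twisting by $\nu^2$ fixes $\Ad(\pi_2)$, and hence so
does twisting by $\nu=\nu^4$. Therefore $\Ad(\pi_1)\cong\Ad(\pi_2)$. By \eqref{norm}, this
contradicts the cuspidality of $\pi_1\boxtimes\pi_2$.

\subsection{Twist-equivalent Type}
Since $\pi_3^*$ has degree $3$, the product $\pi_1\boxtimes\pi_2$ contains a character. By
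\eqref{char}, $\pi_2\cong\pi_1\otimes\eta$ and
$\pi_3^*=\Ad(\pi_1)\otimes\omega_{\pi_1}\eta$ for some $\eta$. In particular $\pi_1$ is
non-dihedral. Put $\rho=\pi_1$ and $\sigma=\pi_3\otimes\omega_{\pi_1}\eta$. Then
\[
m(\Ad(\rho)\times\sigma)=1,\qquad \rho^*\subset\pi_2\boxtimes\pi_3=\ov\rho\boxtimes\sigma.
\]
The partner of $\rho^*$ is $\rho$, so \eqref{partner} and \eqref{A3} give
\begin{equation}\label{zero}
m(\rho^*\times A^3(\rho))=0.
\end{equation}
We compare this with two identities between Satake parameters:
\begin{align}
\ov\rho\otimes A^3(\rho)&=\Ad(\rho)\oplus A^4(\rho)=\rho\otimes A^3(\ov\rho),\label{I1}\\
A^3(\ov\rho)\otimes A^3(\rho)
&=\one\oplus A^4(\rho)\oplus\big(\Sym^2(A^3(\rho))\otimes\omega_\rho^{-1}\big).\label{I2}
\end{align}
The first gives
\[
m\big((\ov\rho\boxtimes\sigma)\times A^3(\rho)\big)
=m(\Ad(\rho)\times\sigma)+m(A^4(\rho)\times\sigma)>0.
\]
By \eqref{zero}, $\rho^*$ is not the whole of $\ov\rho\boxtimes\sigma$, which is therefore
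not cuspidal. Lemma \ref{lifts}(3) yields $\sigma\cong\Ad(\rho)\otimes\xi$ for some
character $\xi$. \textit{This proves Theorem \ref{B}.}

It remains to find $\mu$. We now have
$\rho^*\subset(\ov\rho\boxplus A^3(\ov\rho))\otimes\xi$, so $\rho^*$ has degree $2$ or $4$
by \eqref{A3}. In degree $4$, the lift $A^3(\rho)$ is cuspidal and
$\rho^*=A^3(\ov\rho)\otimes\xi$. Following \cite{RW03}, we use the symmetric square of
$A^3(\rho)$. By \eqref{I2} with Lemma \ref{RS}(6), and then \eqref{I1} with Lemma
\ref{basic}(2),
\[
m(\rho^*\times A^3(\rho))\ge m(A^4(\rho)\otimes\xi)=m(\rho^*\times\rho)=1.
\]
This contradicts \eqref{zero}, so $\rho^*$ has degree $2$. Since
$\langle\rho\boxtimes\rho^*,\sigma\rangle=\langle\rho^*,\ov\rho\boxtimes\sigma\rangle>0$,
we have $\rho\boxtimes\rho^*=\mu\boxplus\sigma$ for some character $\mu$. By \eqref{char},
$\sigma\cong\Ad(\rho)\otimes\mu$. By Lemma \ref{basic}(2),
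$m(\mu)=m(\rho\times\rho^*)-m(\sigma)=1$. Thus $\mu=\one^*$, and $\mu^2=\one$ by Lemma
\ref{basic}(1). Theorem \ref{B refined} is proved. \qed

\begin{thebibliography}{JPSS83}

\bibitem[Ban97]{Ban97} W. D. Banks. Twisted symmetric-square $L$-functions and the
nonexistence of Siegel zeros on $\GL(3)$. \emph{Duke Math. J.}, 87:343--353, 1997.

\bibitem[BH97]{BH97} C. J. Bushnell and G. Henniart. An upper bound on conductors for
pairs. \emph{J. Number Theory}, 65:183--196, 1997.

\bibitem[GJ78]{GJ78} S. Gelbart and H. Jacquet. A relation between automorphic
representations of $\GL(2)$ and $\GL(3)$. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)},
11:471--542, 1978.

\bibitem[HL94]{HL94} J. Hoffstein and P. Lockhart. Coefficients of Maass forms and the
Siegel zero. \emph{Ann. of Math. (2)}, 140:161--181, 1994. Appendix by D. Goldfeld,
J. Hoffstein and D. Lieman.

\bibitem[HR95]{HR95} J. Hoffstein and D. Ramakrishnan. Siegel zeros and cusp forms.
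\emph{Internat. Math. Res. Notices}, 279--308, 1995.

\bibitem[HT25]{HT25} G. Harcos and J. Thorner. Tatuzawa's theorem for Rankin-Selberg
$L$-functions. arXiv:2508.10844, 2025.

\bibitem[Hum19]{Hum19} P. Humphries. Standard zero-free regions for Rankin-Selberg
$L$-functions via sieve theory. \emph{Math. Z.}, 292:1105--1122, 2019. Appendix by
F. Brumley.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski. \emph{Analytic number theory}. Amer. Math.
Soc. Colloq. Publ. 53, 2004.

\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika.
Rankin-Selberg convolutions. \emph{Amer. J. Math.}, 105:367--464, 1983.

\bibitem[JS81]{JS81} H. Jacquet and J. A. Shalika. On Euler products and the classification
of automorphic representations I, II. \emph{Amer. J. Math.}, 103:499--558 and 777--815, 1981.

\bibitem[Kim03]{Kim03} H. H. Kim. Functoriality for the exterior square of $\GL_4$ and the
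symmetric fourth of $\GL_2$. \emph{J. Amer. Math. Soc.}, 16:139--183, 2003.

\bibitem[KS02]{KS02} H. H. Kim and F. Shahidi. Functorial products for $\GL_2\times\GL_3$
and the symmetric cube for $\GL_2$. \emph{Ann. of Math. (2)}, 155:837--893, 2002.

\bibitem[LL79]{LL79} J.-P. Labesse and R. P. Langlands. $L$-indistinguishability for
$\mathrm{SL}(2)$. \emph{Canad. J. Math.}, 31:726--785, 1979.

\bibitem[LRS99]{LRS99} W. Luo, Z. Rudnick and P. Sarnak. On the generalized Ramanujan
conjecture for $\GL(n)$. \emph{Proc. Sympos. Pure Math.}, 66, Part 2:301--310, 1999.

\bibitem[Luo23]{Luo23} W. Luo. Non-existence of Siegel zeros for cuspidal functorial
products on $\GL(2)\times\GL(3)$. \emph{Proc. Amer. Math. Soc.}, 151:1915--1919, 2023.

\bibitem[MS04]{MS04} W. M\"uller and B. Speh. Absolute convergence of the spectral side of
the Arthur trace formula for $\GL_n$. \emph{Geom. Funct. Anal.}, 14:58--93, 2004.

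\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger. Le spectre r\'esiduel de
$\GL(n)$. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:605--674, 1989.

\bibitem[Ram00]{Ram00} D. Ramakrishnan. Modularity of the Rankin-Selberg $L$-series, and
multiplicity one for $\mathrm{SL}(2)$. \emph{Ann. of Math. (2)}, 152:45--111, 2000.

\bibitem[RW03]{RW03} D. Ramakrishnan and S. Wang. On the exceptional zeros of
Rankin-Selberg $L$-functions. \emph{Compositio Math.}, 135:211--244, 2003.

\bibitem[RW04]{RW04} D. Ramakrishnan and S. Wang. A cuspidality criterion for the
functorial product on $\GL(2)\times\GL(3)$ with a cohomological application.
\emph{Int. Math. Res. Not.}, no. 27, 1355--1394, 2004. The criterion is Theorem A in
arXiv:math/0310163.

\bibitem[Sha81]{Sha81} F. Shahidi. On certain $L$-functions. \emph{Amer. J. Math.},
103:297--355, 1981.

\bibitem[Tak14]{Tak14} S. Takeda. The twisted symmetric square $L$-function of $\GL(r)$.
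\emph{Duke Math. J.}, 163:175--266, 2014.

\bibitem[Tho25]{Tho25} J. Thorner. Exceptional zeros of $\GL_3\times\GL_3$ Rankin-Selberg
$L$-functions. arXiv:2508.09984, 2025.

\bibitem[TZ26]{TZ26} J. Thorner and S. Zhao. Landau-Siegel zeros of Rankin-Selberg
$L$-functions. arXiv:2601.04189, 2026.

\bibitem[Wat25]{Wat25} N. Wattanawanichkul. A metric approach to zero-free regions for
$L$-functions. arXiv:2504.05606, 2025.

\bibitem[Zha25]{Zha25} S. Zhao. Landau-Siegel zeros of triple product $L$-functions.
arXiv:2508.06423, 2025.

\end{thebibliography}

\end{document}
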